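\documentclass[prd,aps,10pt,nofootinbib,notitlepage]{revtex4-1}
\usepackage{amsmath,amssymb}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\Prob}{\operatorname{Prob}}

\begin{document}

\title{Stronger lower bounds on the cosmological constant from the classicality and causality of the Early Universe}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In quantum unimodular gravity a small cosmological constant $\Lambda$ makes a poor clock. Afshordi and Magueijo inferred from this that the Universe is classical only below $\theta_\star\simeq7\times10^{11}$~GeV, a scale which grows with an undetermined comoving volume. We strengthen this result in two ways. First, we show that a classical era whose Hubble rate stays above $H$ requires $\sigma(\Lambda)\ge 3l_P^2H^4/(16{\cal N})$, where ${\cal N}$ is the number of causal horizons left in the patch at its end. This holds for any matter content. If the patch came into causal contact during that era, its volume drops out, and the ensuing radiation epoch must start below $1.6$~TeV, more than eight orders of magnitude under $\theta_\star$. Second, with no assumption about causal contact, we prove an inequality with optimal constant for all states of a Friedmann geometry coupled to quantum matter obeying energy conditions. For radiation, and $\sigma(\Lambda)=\epsilon\Lambda$, the probability of a temperature between $\theta$ and the Planck scale is at most $\epsilon(1+\epsilon)(\theta_\star/\theta)^5$ at every unimodular time. No Gaussian, WKB or Born--Oppenheimer approximation is made. The inequality also bounds the measured value of $|\Lambda|$ from below, with a stated confidence, without any hypothesis on its variance.
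\end{abstract}

\maketitle

\section{Introduction}

The cosmological constant plays no part in the classical dynamics of the Early Universe. In unimodular gravity~\cite{HT,Unruh,Smolin} it nevertheless controls the quantum dynamics, because it generates evolution in four-volume time. A state with a narrow spread in $\Lambda$ changes slowly, and cannot follow an epoch of small four-volume. Vikman~\cite{Vikman} used this to bound $\Lambda$ from below with the total four-volume of a closed Universe. Afshordi and Magueijo~\cite{AM} applied it to the radiation epoch, and found that the observed $\Lambda$ allows classical behaviour only below $\theta_\star\simeq 7\times10^{11}$~GeV.

To our knowledge theirs is still the strongest bound of this kind. Related work constructs particular unimodular wave packets~\cite{Riahi,GMP,Yamashita,AH}, studies inflation in unimodular loop cosmology~\cite{GN}, or relates clock and matter fluctuations in the Born--Oppenheimer approximation~\cite{Yokokura}. The argument of~\cite{AM} has three limitations. It extrapolates the radiation epoch backwards, and its answer depends on a comoving volume which the theory does not fix. Its link between the clock and the geometry is checked only for sharp Gaussians, by error propagation. Finally, it constrains the variance of $\Lambda$, and reaches the value of $\Lambda$ only by assuming $\sigma(\Lambda)<\Lambda$.

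In this paper we address all three. After setting notation in Section~\ref{background}, we derive in Section~\ref{generic} a bound valid for any matter, in which the comoving volume is replaced by the number of causal horizons in the patch. For a patch brought into causal contact by classical expansion, the limiting temperature falls to $1.6$~TeV. That hypothesis is an addition to those of~\cite{AM}. In Section~\ref{dynamical} we do without it, and turn their estimate into an inequality for probabilities, valid for every state. In Section~\ref{robust} we show that its constant is optimal and remove the assumption on the variance. Section~\ref{superhor} treats patches much larger than the observable Universe, and Section~\ref{conclude} concludes.

We set $\hbar=c=1$ and $l_P=\sqrt{8\pi G}=(2.44\times10^{18}\,{\rm GeV})^{-1}$, and write $\theta$ for temperature.

\section{Background}\label{background}

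In the formulation of~\cite{HT}, the vacuum energy $\lambda=\Lambda/l_P^2$ is a constant of motion conjugate to the four-volume $\tau$. For a patch of comoving volume $V_c$ and physical volume $V=V_ca^3$, with proper time $t$ and Hubble rate $H$,
\be\label{dtau}
d\tau=V\,dt=\frac{dV}{3H}.
\ee
The time used in~\cite{AM} is $T=-\tau/(3V_c)$. As there, we take the evolution to be unitary,
\be\label{evol}
\psi(\tau)=e^{i\hat\lambda\tau}\psi(0),
\ee
so the distribution of $\hat\lambda$ is conserved. We write $\lambda_0=\Lambda_0/l_P^2$ for the observed value, and $\sigma=\epsilon\lambda_0$ for the standard deviation of $\hat\lambda$.

For ease of comparison we adopt the inputs of~\cite{AM}: $\Lambda_0=7.3\times10^{-121}l_P^{-2}$ (so $\lambda_0^{1/4}=2.26$~meV), $\Omega_\Lambda=0.69$, $\theta_{\rm CMB}=9.65\times10^{-32}l_P^{-1}$, and $g_0=3.91$ and $g=107$ degrees of freedom today and at early times. We measure the patch in units of the observable Universe,
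\be
V_c=\nu\,\frac{4\pi}{3}\left(\frac{\pi}{H_0}\right)^3 .
\ee
In an adiabatic radiation epoch
\be\label{rad}
H(\theta)=\pi\sqrt{\frac{g}{90}}\,l_P\theta^2,\qquad
V(\theta)=V_c\frac{g_0\theta_{\rm CMB}^3}{g\,\theta^3},\qquad
\tau(\theta)=\frac{V(\theta)}{5H(\theta)} .
\ee
The criterion of~\cite{AM} is that the clock uncertainty $1/(2\sigma)$ be smaller than $\tau$. For $\epsilon<1$ it requires $\theta<\theta_\star$, where
\be\label{thetastar}
2\lambda_0\tau(\theta)=\left(\frac{\theta_\star}{\theta}\right)^5,\qquad
\theta_\star=6.8\times10^{11}\,{\rm GeV}\;\nu^{1/5}.
\ee

In Section~\ref{dynamical} we shall also need the dynamics. In mini-superspace the momentum conjugate to $V$ is $p_V=-2H/l_P^2$, and the Friedmann equation reads $\lambda=\mu p_V^2-\rho$, with $\mu=3l_P^2/4$. We quantize in the volume representation:
\be\label{ham}
\hat\lambda=-\mu\,\partial_V^2-\hat\rho(V).
\ee
Here $\psi(V)$ takes values in the Hilbert space of matter, with product $\langle\cdot,\cdot\rangle$ and norm $|\cdot|$, and $\|\psi\|^2=\int|\psi|^2dV=1$. The density $\hat\rho(V)$ is an operator on that space, and includes any spatial curvature. Its values at different $V$ need not commute.

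\section{Generic argument}\label{generic}

Our first bound uses only (\ref{evol}) and the existence of a volume observable. It does not rely on (\ref{ham}), so it is independent of the matter content, the ordering and the mini-superspace truncation.

Consider an expanding Friedmann history $\bar a(t)$, with volume $\bar V$ and Hubble rate $\bar H$, labelled by $\tau$ through (\ref{dtau}). We call $\tau_i\le\tau\le\tau_f$ a classical era if the volume at least triples during it and, at each of its instants,
\be\label{classical}
\Prob\left(\tfrac12\bar V<V<\tfrac32\bar V\right)\ge\tfrac34 .
\ee
This is a weak demand. By Chebyshev's inequality, any state with mean volume $\bar V$ and $\sigma(V)\le\bar V/4$ meets it. Our only assumption about the history is that $\bar H\ge H_f>0$, where $H_f$ is its final value. In a flat Universe this follows from the null energy condition.

Let $\Pi$ project on $\frac12\bar V_i<V<\frac32\bar V_i$, and let $P(\tau)$ be its expectation value. The Mandelstam--Tamm inequality~\cite{MT} states that $|dP/d\tau|\le2\sigma\sqrt{P(1-P)}$, so $\arcsin\sqrt P$ changes at a rate of at most $\sigma$. Initially $P\ge3/4$. When $\bar V$ reaches $3\bar V_i$, the window in (\ref{classical}) is disjoint from the initial one, so $P\le1/4$. In between, $\arcsin\sqrt P$ has dropped by at least $\pi/3-\pi/6$. Hence
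\be\label{Vmin}
\frac\pi6\le\sigma\int_{\bar V_i}^{3\bar V_i}\frac{d\bar V}{3\bar H}\le\frac{2\sigma\bar V_i}{3H_f}
\quad\Longrightarrow\quad
\bar V_i\ge\frac{\pi H_f}{4\sigma}.
\ee
A classical era must therefore begin with a large patch.

Causality pulls the other way. The comoving distance covered by light during the era is
\be
\chi=\int_{\bar a_i}^{\bar a_f}\frac{d\bar a}{\bar a^2\bar H}\le\frac1{\bar a_iH_f},
\ee
however long the era lasts. The number of horizon volumes in the patch at its end thus obeys
\be\label{Ndef}
{\cal N}\equiv\frac{V_c}{\frac{4\pi}{3}\chi^3}\ge\frac{3}{4\pi}\bar V_iH_f^3 .
\ee
Eliminating $\bar V_i$ between (\ref{Vmin}) and (\ref{Ndef}) gives our first main result:
\be\label{main1}
\boxed{\ \sigma(\Lambda)\ge\frac{3}{16}\,\frac{l_P^2H_f^4}{{\cal N}}\ }
\ee
Other tolerances in (\ref{classical}), with any confidence above $1/2$, change only the numerical factor. For a purely radiation-dominated era ${\cal N}\sim\bar V_fH_f^3$, and (\ref{main1}) becomes $\sigma\gtrsim H_f/\bar V_f$, which is the scaling found in~\cite{AM}. Their bound is as weak as it is because their patch contains a huge number of horizons.

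Now let $\tau_f$ be the start of the standard radiation epoch, at temperature $\theta_f$. Inserting $H_f=H(\theta_f)$ in (\ref{main1}) we find
\be\label{TeV}
H_f\le3.4\ {\rm meV}\,(\epsilon{\cal N})^{1/4},\qquad
\theta_f\le1.6\ {\rm TeV}\,(\epsilon{\cal N})^{1/8}\left(\frac{107}{g}\right)^{1/4}.
\ee
Two cases are of particular interest:
\begin{itemize}
\item The patch is the observable Universe ($\nu=1$, the baseline of~\cite{AM}), and the horizon problem is solved by classical expansion. Light must then cover the radius of the patch before last scattering. The standard hot epoch supplies only about $2\%$ of this distance, so ${\cal N}\lesssim1$.
\item The patch has any size, but fits within one horizon by the end of the classical era, as one would require if causal processes in that era are to explain its homogeneity. Then ${\cal N}\le1$, and $V_c$ disappears from the bound.
\end{itemize}
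In both cases the assumption $\epsilon<1$ of~\cite{AM} gives $\theta_f\lesssim1.6$~TeV, which is $4\times10^8$ times lower than their baseline $\theta_\star$. Equivalently, at that temperature the lower bound on $\Lambda$ rises by 43 orders of magnitude.

\section{Arbitrary states in mini-superspace}\label{dynamical}

We now drop both the causal hypothesis and the criterion (\ref{classical}), and ask how likely any state is to be found at high density.

Fix a reference value $\lambda_0$ and a volume $V_0>0$, and set $\hat Q(V)=\hat\rho(V)+\lambda_0$. For $V\ge V_0$ we assume the operator inequalities
\be\label{hyp}
\hat Q\ge q>0,\qquad \pm V\hat Q'\le2\hat Q,\qquad \pm V^2\hat Q''\le6\hat Q,
\ee
where primes are $V$ derivatives and $q$ is a constant. The second is the energy condition $|\rho+p|\le2(\rho+\lambda_0)$, and the third limits how fast the equation of state changes. We take matter to be regulated, so that $\hat Q$ is self-adjoint, uniformly bounded and twice continuously differentiable on $V\ge V_0$. The upper bound on $\hat Q$ will not enter any constant. Below $V_0$ we assume nothing, except that $\hat\lambda$ is self-adjoint.

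Conditions (\ref{hyp}) hold, with $q=\lambda_0>0$, whenever
\be\label{sum}
\hat\rho=\sum_nV^{-n}\hat O_n,\qquad 0\le n\le2,\qquad \hat O_n\ge0,
\ee
whether or not the $\hat O_n$ commute. This covers dust ($n=1$), radiation and gauge fields ($n=4/3$), and interacting, inhomogeneous scalar fields with a non-negative potential ($n=2,\,2/3,\,0$), including an inflaton. Truncating the matter Hilbert space preserves this form. They also hold for the closed model of~\cite{AM}, with $q=(1-c)\lambda_0$, if the curvature term never exceeds a fraction $c\le1/3$ of the sum of the others. Vacuum subtractions which spoil (\ref{hyp}) are not covered.

For a normalized $\psi$ in the domain of $\hat\lambda$, define
\be\label{defs}
s=\|(\hat\lambda-\lambda_0)\psi\|,\qquad \epsilon=\frac sq,\qquad
\ell=\sqrt{\frac\mu q},\qquad \eta=\frac{\ell}{V_0},
\ee
and assume $\eta<1/19$. Note that $s$ is conserved. If $q=\lambda_0$ is the mean of $\hat\lambda$, then $s=\sigma$ and $\epsilon$ has its earlier meaning. The volume $\ell$ is tiny, about $5\times10^{-43}\,{\rm m}^3$. We express the density through the Hubble rate it implies, $\hat H(V)=l_P(\hat Q/3)^{1/2}$, which can be measured jointly with $V$.

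With $K=(\hat Q/\mu)^{1/2}$ we have $3\hat H=2\mu K$ and $\|K^{-1}\|\le\ell$, and (\ref{ham}) becomes
\be\label{osc}
\psi''+K^2\psi=f,\qquad \|f\|\le s/\mu,
\ee
on $V\ge V_0$. Since $\psi$ and $\psi''$ are square integrable there, so is $\psi'$, and both $\psi$ and $\psi'$ are bounded and vanish at infinity. Equation (\ref{osc}) is a forced oscillator with $V$ as its ``time''. The idea is that its action,
\be
J=|u|^2+|v|^2,\qquad u=K^{1/2}\psi,\qquad v=K^{-1/2}\psi',
\ee
is zero at infinity and can only be built up by the force $f$. We make this exact in four steps. For a scalar $K$, estimates of this type are familiar from error bounds for the Liouville--Green approximation~\cite{Olver}. The extra work here is due to non-commutativity.

{\it Operator bounds.} The solution $X$ of $KX+XK=A$ is ${\cal S}(A)=\int_0^\infty e^{-zK}Ae^{-zK}dz$. The map ${\cal S}$ preserves operator inequalities, and ${\cal S}(K^n)=K^{n-1}/2$. Differentiating $K^2$ gives $K'={\cal S}((K^2)')$. Define
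\be
L={\cal S}(K'),\quad R=K^{-1}(K^2)'K^{-1},\quad M=K^{-1/2}K'K^{-1/2},\quad W=K^{-1/2}LK^{-1/2}.
\ee
Applying ${\cal S}$ once and twice to $\pm(K^2)'\le2K^2/V$, we get
\be\label{norms}
\|R\|\le\frac2V,\qquad\|M\|\le\frac1V,\qquad\|L\|\le\frac1{2V},\qquad\|W\|\le\frac{\ell}{2V}.
\ee
The equations $KK'+K'K=KRK$ and $KL+LK=K'$ can be rearranged as
\be
K'K^{-3/2}=RK^{-1/2}-K^{-1/2}M,\qquad K^{1/2}LK^{-1}=MK^{-1/2}-K^{-1/2}L,
\ee
so these two operators have norms at most $3\sqrt\ell/V$ and $3\sqrt\ell/(2V)$. Since $K^{-1}K'LK^{-1}=(K^{-1/2}M)(K^{1/2}LK^{-1})$, it follows that
\be
K'^2\le\frac{9\ell}{V^2}K^3,\qquad \pm(K'L+LK')\le\frac{3\ell}{V^2}K^2 .
\ee
Differentiating the equations for $K'$ and $L$ yields
\be
L'={\cal S}^2\big((K^2)''-2K'^2\big)-{\cal S}(K'L+LK').
\ee
Using (\ref{hyp}) and $1\le\ell K$, we find $\pm L'\le(\frac32+\frac92+\frac32)\ell K/V^2$. Therefore
\be\label{Z}
Z\equiv K^{-1/2}(LK^{-1})'K^{1/2}=K^{-1/2}L'K^{-1/2}-WM,\qquad \|Z\|\le\frac{8\ell}{V^2}.
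\ee

{\it An almost conserved action.} From (\ref{osc}),
\be
J'=\langle u,Mu\rangle-\langle v,Mv\rangle+2\re\langle K^{-1}\psi',f\rangle .
\ee
The bound on $M$ is not integrable, so we remove the first two terms by defining
\be
\tilde J=J+2\re\langle\psi,LK^{-1}\psi'\rangle=J+2\re\langle u,Wv\rangle,\qquad |\tilde J-J|\le\frac\eta2J .
\ee
Because $KL+LK=K'$, the derivative of the added term contains $\langle v,Mv\rangle-\langle u,Mu\rangle$. What remains is the exact identity
\be\label{Jtilde}
\tilde J'=2\re\langle u,Zv\rangle+2\re\langle K^{-1}(\psi'+L\psi),f\rangle .
\ee
Let $J_*=\sup J$ and $Y=\max(1,\|K^{-1}\psi'\|)$, both taken over $V\ge V_0$. Integrating (\ref{Jtilde}) from any $V$ to infinity, and using (\ref{Z}) and the Cauchy--Schwarz inequality,
\be
\left(1-\frac\eta2\right)J_*\le8\eta J_*+(2Y+\eta)\frac s\mu .
\ee
Set $j=\ell^2J_*/2$ and $\tilde\epsilon=\epsilon/(1-9\eta)$. Since $Y\ge1$ and $(1+\frac\eta2)(1-9\eta)\le1-\frac{17}2\eta$, this implies
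\be\label{j}
j\le\tilde\epsilon\,Y .
\ee

{\it Normalization.} To bound $Y$ we integrate
\be
\big(\re\langle\psi,K^{-2}\psi'\rangle\big)'=|K^{-1}\psi'|^2-|\psi|^2+\re\langle K^{-2}\psi,f\rangle-\re\langle K^{-1}\psi,RK^{-1}\psi'\rangle
\ee
over $V\ge V_0$. The boundary term is at most $|\langle u,K^{-2}v\rangle|\le j$, so $Y^2\le1+\epsilon+2\eta Y+j$. With (\ref{j}) this gives $Y^2-1\le(\tilde\epsilon+2\eta)(Y+1)$, that is, $Y\le1+\tilde\epsilon+2\eta\le(1+\epsilon)/(1-9\eta)$. We insert this in (\ref{j}), and use $\mu J_*=2qj$ and $(1+\frac\eta2)(1-19\eta)\le(1-9\eta)^2$, to obtain
\be\label{Gamma}
\left(1+\frac\eta2\right)\mu J_*\le\Gamma\equiv\frac{2s(1+\epsilon)}{1-19\eta}.
\ee

{\it Equipartition.} Lastly,
\be\label{equi}
\big(\re\langle\psi,K^{-1}\psi'\rangle\big)'=|v|^2-|u|^2+\re\langle K^{-1}\psi,f\rangle-\re\langle K^{-1}u,Mv\rangle .
\ee
Integrated over an interval of length $\Delta V$, where each boundary term is at most $\ell J_*/2$, this shows that
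\be
\left|\int(|u|^2-|v|^2)\,dV\right|\le\ell J_*+\frac{\ell s}{\mu}+\frac\eta2J_*\Delta V .
\ee
But $\langle\psi,3\hat H\psi\rangle=2\mu|u|^2=\mu J+\mu(|u|^2-|v|^2)$, and $s\le\Gamma/2$. Together with (\ref{Gamma}), this proves our second main result. For all $V_0\le V_a<V_b$, and at all times,
\be\label{main2}
\boxed{\ \int_{V_a}^{V_b}\langle\psi,3\hat H\psi\rangle\,dV\le\Gamma\left(V_b-V_a+\tfrac32\ell\right)\ }
\ee
It extends to mixed states because $\Gamma$ is concave in $s^2$. Since $3H$ is the speed $dV/d\tau$, it says that the probability density times the speed cannot exceed $\Gamma\simeq2\sigma(1+\epsilon)$ on average.

To convert this into a probability, let $h(V)>0$ be non-increasing on $[V_0,V_1]$. The projector on $\hat H\ge h$ is bounded above by $\hat H/h$. The function $1/(3h)$ is a positive superposition of indicator functions of intervals ending at $V_1$, with total weight $1/(3h(V_1))$. Applying (\ref{main2}) to each interval gives
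\be\label{prob}
\Prob\big(V_0\le V\le V_1,\ \hat H\ge h(V)\big)\le\Gamma\left[\int_{V_0}^{V_1}\frac{dV}{3h}+\frac{\ell}{2h(V_1)}\right].
\ee
The integral is the four-volume of a classical history with Hubble rate $h$.

For the flat model of~\cite{AM}, the Hubble rate and the temperature are the functions of $V$ given by (\ref{rad}). We choose $h=H$, $V_1=V(\theta)$ and $V_0=V(l_P^{-1})$. Then $\eta\simeq5\times10^{-29}/\nu$, and we omit relative corrections of this order. Equations (\ref{prob}) and (\ref{thetastar}) yield
\be\label{tail}
\Prob\big(\theta\le\text{temperature}\le l_P^{-1}\big)\le\epsilon(1+\epsilon)\left(\frac{\theta_\star}{\theta}\right)^5 .
\ee
This says more than that fluctuations are large above $\theta_\star$: there is no unimodular time at which the Universe is likely to be found in that range, once $\theta\gg\theta_\star$. For $\epsilon\le1$ and $\nu=1$, the probability for $\theta=10^{16}$~GeV is at most $3\times10^{-21}$. Integrating the tail shows that sub-Planckian temperatures never contribute more than $5\cdot2^{4/5}\rho(\theta_\star)<9\rho(\theta_\star)$ to the mean density.

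For general matter of the form (\ref{sum}) we take a constant $h=H(\theta)$ instead. The probability that the patch is both smaller than $V(\theta)$ and denser than radiation at $\theta$, with $V\ge V_0$, is then at most $5/3$ times the right-hand side of (\ref{tail}). No thermal equilibrium or entropy conservation is needed.

\section{Robustness and optimality}\label{robust}

{\it No assumption on the variance.} A small measured $\Lambda$ could be one draw from a broad distribution, so observation does not imply $\epsilon<1$. We can dispense with this assumption. Let $E$ project on $|\Lambda|\le\Lambda_0$, and let $\Pi$ project on the event in (\ref{tail}). Every unit vector in the range of $E$ has $s\le2\lambda_0$, so $\|E\Pi\|^2=\|\Pi E\|^2\le6(\theta_\star/\theta)^5$. For any $\psi$ we have $\|E\psi\|\le\|(1-\Pi)\psi\|+\|E\Pi\|$. Hence, if at some time the temperature lies between $\theta$ and $l_P^{-1}$ with probability $p$, then at all times
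\be\label{likelihood}
\Prob\big(|\Lambda|\le\Lambda_0\big)\le\left[\sqrt{1-p}+\sqrt6\left(\frac{\theta_\star}{\theta}\right)^{5/2}\right]^2 .
\ee
This holds for every state, including those of infinite variance such as the Lorentzian considered in~\cite{AM}. For example, $p=0.99$ at $\theta=10^{13}$~GeV (with $\nu=1$) forces $|\Lambda|>\Lambda_0$ with probability above $0.98$. The same argument applies to any event in (\ref{prob}).

{\it Choice of clock and ordering.} One may evolve with a function $\phi(\hat\Lambda)$ in place of $\hat\Lambda$. The argument of~\cite{AM} then needs $\Lambda\,d\ln\phi/d\Lambda$ to be of order one. Our proof of (\ref{main2}) refers to a single instant, and any such evolution conserves $s$. With the same Hilbert space and volume operator, (\ref{main2})--(\ref{likelihood}) therefore hold for every $\phi$. A different ordering adds a term $\xi\mu/V^2$ to (\ref{ham}). It can be moved into $f$, at the negligible cost of replacing $s$ by $s+|\xi|\eta^2q$. The boundary condition at the singularity was never used.

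{\it Small volumes.} The condition $\eta<1/19$ appears to leave out $V\lesssim30\ell$, but the reference value $\lambda_0$ is free. Take matter of the form (\ref{sum}), a state with $\epsilon\le1$, and a volume $x\le30\ell$. Repeat the argument with $V_0=x$ and reference value $\lambda_r=900\mu/x^2\ge\lambda_0$. Now $\eta=1/30$, the new $s$ is at most $\lambda_r$ by the triangle inequality, and the new $\hat H$ commutes with the old one and exceeds it. For any constant $h$, (\ref{prob}) gives
\be
\Prob\big(x\le V\le2x,\ \hat H\ge h\big)\le3\times10^3\,\frac{l_P^2}{x\,h}.
\ee
This stays small until $x$ is within a few thousand times $l_P^2/h$, the volume below which quantum behaviour is expected even at fixed $\Lambda$~\cite{BM}.

{\it The constant in (\ref{main2}) is optimal.} Consider flat space with dust and radiation, and a Dirichlet condition at $V=0$. Let $y$ be a real solution of $y''+K^2y=0$ obeying that condition. By (\ref{Jtilde}) with $f=0$, its action has a limit $J_\infty>0$ and equals $J_\infty[1+O(\eta)]$ on all of $V\ge V_0$. At large $V$ we have $K\to1/\ell$, so the local averages of $y^2$ and $y'^2$ tend to $\ell J_\infty/2$ and $J_\infty/(2\ell)$.

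Take $\psi\propto F(\beta V)\,y(V)$, where $F(z)$ is smooth, equal to 1 near $z=0$, and of compact support. Then $(\hat\lambda-\lambda_0)(Fy)=-\mu(2\beta F_zy'+\beta^2F_{zz}y)$. As $\beta\to0$, the normalized state has
\be
s\simeq\frac{2\mu\beta}{\ell}\frac{\|F_z\|}{\|F\|},\qquad
J\simeq\frac{2\beta}{\ell\|F\|^2}\,[1+O(\eta)]
\ee
on any fixed interval. So $\epsilon\to0$, and $\mu J/s\to1/(\|F\|\,\|F_z\|)$ up to $O(\eta)$. This ratio approaches 2 as $F$ approaches $e^{-z}$. Since $f=0$ on the interval, (\ref{equi}) shows that (\ref{main2}) is saturated, up to relative corrections of order $\eta$ and $\ell/(V_b-V_a)$. The same states saturate (\ref{tail}) for $\theta l_P\ll1$. Thus $\theta_\star$ cannot be replaced there by a smaller scale, and some further hypothesis, such as that of Section~\ref{generic}, is needed to go lower.

{\it The bound (\ref{main1}) is nearly attained.} For constant $\rho$, (\ref{ham}) describes a free particle, and the classical history is de Sitter space. Take an expanding Gaussian of width $w\gg l_P^2/H$, centred at $\bar V_i=6w$; the mirror image required by the boundary condition is negligible. Its spread is $\sigma\simeq3H/(2w)$. Its relative width never exceeds about $1/6$, so (\ref{classical}) holds for ever after. At late times ${\cal N}\to3\bar V_iH^3/(4\pi)\simeq27H^4/(4\pi\sigma)$. This is within a factor $36/\pi$ of (\ref{main1}), or a factor $1.4$ in temperature.

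\section{Superhorizon patches and inflation}\label{superhor}

It was observed in~\cite{AM} that a patch about $10^{11}$ times wider than the observable Universe, $\nu\simeq6\times10^{32}$, raises $\theta_\star$ to the Planck scale. Suppose we allow such a patch, and ask only that our own part of it came into causal contact during the classical era. Then ${\cal N}\lesssim\nu$, and for $\epsilon\le1$ (\ref{TeV}) gives
\be
\theta_f\lesssim1.6\ {\rm TeV}\;\nu^{1/8}\simeq2\times10^7\ {\rm GeV}.
\ee
The dependence on the volume is weaker than in (\ref{thetastar}), and the result falls eleven orders of magnitude short of the Planck scale.

We can also bound the scale at which inflationary perturbations are generated. Let a comoving wavenumber $k$ be inside the Hubble radius at some instant of a classical era, and let $\bar H\ge H_I$ while the volume then triples within that era. At that instant $\bar a\le k/H_I$, so $\bar V\le V_ck^3/H_I^3$, and (\ref{Vmin}) implies
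\be\label{exit}
H_I^4\le\frac4\pi\,\sigma V_ck^3 .
\ee
For the pivot scale $k=221H_0$ this reads $H_I\le0.5\,{\rm eV}\,(\epsilon\nu)^{1/4}$. The usual vacuum tensor spectrum has $r=2l_P^2H_I^2/(\pi^2A_s)$, with $A_s=2.1\times10^{-9}$~\cite{Planck}, and so
\be
r\le4\times10^{-48}\,(\epsilon\nu)^{1/2}.
\ee
That tensor modes should be unobservable for $\nu\sim1$ was noted in~\cite{AM}. We see that even their large patch allows only $r\lesssim10^{-31}$. A classical inflationary era with $r=10^{-3}$ and $\epsilon\le1$ needs a patch more than $10^{29}$ times wider than the observable Universe.

\section{Conclusions}\label{conclude}

We have obtained two inequalities relating the cosmological constant to the Early Universe. The first, (\ref{main1}), holds for any matter and replaces the comoving volume by a count of causal horizons. For a patch brought into causal contact by classical expansion, it lowers the limit on the initial temperature of the radiation epoch from $7\times10^{11}$~GeV to $1.6$~TeV. The second, (\ref{main2}), holds for all states of a Friedmann geometry with quantum matter obeying (\ref{hyp}). It identifies the scale found in~\cite{AM} as the optimal constant in a $\theta^{-5}$ probability tail, and leads to the bound (\ref{likelihood}) on the measured value of $\Lambda$.

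The limits of these results suggest what to do next. Equation (\ref{main1}) does not cover causal contact established in a contracting phase, or before classicality sets in. Equation (\ref{main2}) keeps the metric homogeneous. Like the bound of~\cite{AM}, both concern probabilities at fixed unimodular time. A hot phase which is improbable at each such time may still be traversed, at a very uncertain time, and may look classical with respect to a matter clock. We therefore do not claim that relics of high-scale inflation would falsify unimodular gravity. They would show that the patch is enormous, that $\sigma(\Lambda)\gg\Lambda_0$, or that inflation was not classical in unimodular time.

We end by placing these results among earlier ones. Rigorous variance relations for time observables were given in~\cite{BF,Kiukas}. Our inequality (\ref{main2}) is closer to local uncertainty relations~\cite{Faris} and to Kato's smoothness estimates~\cite{Kato}, and the two-projector step in (\ref{likelihood}) follows the reasoning of Landau and Pollak~\cite{LP}. The numerical coincidence $\lambda_0^{1/4}\sim l_P\,{\rm TeV}^2$ is well known~\cite{AHKM}, and TeV-scale inflation has been proposed as a source of dark energy through the fluctuations of light fields~\cite{BJM,Ringeval}. In (\ref{TeV}) the same combination of scales arises as an upper limit, from unitarity and causality, with no new fields.

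\end{document}
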